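\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Conjugation and powers in finite groups]{Finite groups are not determined by conjugation and powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct non-isomorphic finite groups with the same conjugation and power maps, answering a question of Szymik and Vik. More generally, let $\C$ be a class of finite groups closed under subgroups and quotients. We show that conjugation, together with the multiplication on the subgroups belonging to $\C$, determines every finite group if and only if $\C$ contains all groups of prime-power order.
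\end{abstract}
\maketitle
%--------------------------------------------------------------------
\section{Introduction}
The conjugation $x*y=y^{-1}xy$ makes every group a quandle in the sense of Joyce \cite{joy} and Matveev \cite{mat}. This quandle remembers the central quotient of the group, but it cannot tell apart two abelian groups of the same order. To repair this, Szymik and Vik \cite{sv} add the power maps $x\mapsto x^m$ and call the result the \textit{power quandle} of the group. They prove that it determines both the center and the central quotient of a finite group, and they ask whether two non-isomorphic finite groups can have isomorphic power quandles \cite[Question 3.4]{sv}. Flori and Fritz \cite{ff} keep even more, namely the conjugation and the products of all commuting pairs. They call such a structure an \textit{almost group}, and they ask whether the forgetful functor from finite groups to finite almost groups is an equivalence.
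\par For the conjugation alone, the situation is now understood. Maassarani shows in \cite{maa1} that isoclinic groups of the same order have isomorphic quandles, and gives a necessary and sufficient condition in \cite{maa2}. Non-isoclinic examples are found in \cite{maa1}, and earlier in \cite{amcm} for the weaker invariant given by the commuting graph. They compare a product $G\times\Z/2$ with a non-split central extension of $G$ in which commuting elements have commuting lifts; such extensions are governed by the Bogomolov multiplier (\cite{bog,jm}). These results, however, give no control of the power maps. For instance, the dihedral and quaternion groups of order $8$ have isomorphic quandles but different numbers of involutions. As far as we know, no two non-isomorphic finite groups with isomorphic power quandles have been found before.
\par Here we answer both questions, and we determine exactly how much of the multiplication must be added to the conjugation. By a \textit{family} we mean a non-empty class $\C$ of finite groups closed under isomorphisms, subgroups, and quotients. Two finite groups are \textit{$\C$-isomorphic} if there is a conjugation-preserving bijection between them which, together with its inverse, is a homomorphism on every subgroup belonging to $\C$. The cyclic groups give the notion of Szymik and Vik, and the abelian groups give that of Flori and Fritz. Our main construction (Theorem \ref{main-thm}) produces many central extensions that split over all $\C$-subgroups simultaneously, in a way compatible with conjugation. It takes place in a truncated tensor algebra over a large finite field. There, suitable pairs of elements behave like free generators, which forces the $\C$-subgroups to be small, while larger sets of elements satisfy enough relations to keep the extensions non-split.
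\par For power quandles, the linear algebra behind the construction already gives examples of nilpotency class two.

\begin{thm}\label{pq-thm0}
There exist two non-isomorphic groups of order $128$ with isomorphic power quandles. Furthermore, for every prime $p$ there exist, as $n\to\infty$, at least
$$p^{\,n^3/27-O(n^2)}$$
pairwise non-isoclinic groups of order $p^n$ and nilpotency class two whose power quandles are all isomorphic.
\end{thm}

\noindent In particular, a group of class two is not determined up to isoclinism by its commuting graph, contrary to a conjecture in \cite[Section 8]{ac} and \cite[Section 9]{amcm}. For an arbitrary family we obtain the following two theorems.

\begin{thm}\label{fam-thm0}
Let $\C$ be a family.
\begin{itemize}
\item[(i)] If $\C$ contains all groups of prime-power order, then $\C$-isomorphic finite groups are isomorphic.
\item[(ii)] If $\C$ omits some finite $p$-group, then there is $c>0$ such that, for every sufficiently large $n$, there exist at least $p^{cn^3}$ groups of order $p^n$ that are pairwise $\C$-isomorphic and pairwise non-isoclinic.
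\end{itemize}
\end{thm}

\begin{thm}\label{perf-thm0}
Let $p$ be an odd prime and $\C$ a family that omits some finite $p$-group. Then there is a finite perfect group $G$ such that $G\times\Z/p$ is $\C$-isomorphic to a perfect group.
\end{thm}

\noindent Applied to the abelian groups, Theorem \ref{fam-thm0} shows that the functor of Flori and Fritz does not even separate isomorphism classes. Since free groups are residually finite $p$-groups, part (ii) also applies, for every $p$, to the finite groups satisfying any fixed non-trivial law, such as a bound on the nilpotency class, the derived length, or the exponent. The order of growth $n^3$ is optimal, because the total number of groups of order $p^n$ is $p^{(2/27+o(1))n^3}$ by Higman \cite{hig} and Sims \cite{sim}. We also answer the second question of Szymik and Vik \cite[Question 5.6]{sv}: not every finite group can be presented by conjugation and power relations (Proposition \ref{gen-prop}).
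\par The rest of the paper is arranged in the following way. Section \ref{pre-sec} collects definitions and formulae on central extensions. Theorem \ref{main-thm} is stated and proved in Section \ref{main-sec}. Section \ref{ap-sec} contains the applications, including the proofs of the three theorems above.
\par Throughout, $p$ is a prime and all vector spaces are finite-dimensional, except for tensor and power series algebras. We put $[x,y]=x^{-1}y^{-1}xy$, and we write $Z(G)$ and $G'$ for the center and the commutator subgroup of a group $G$.
%--------------------------------------------------------------------
\section{Preliminaries}\label{pre-sec}
This section fixes the terminology. For standard facts on group cohomology, we refer to \cite{bro}.
\par Let $\C$ be a family. A subgroup belonging to $\C$ is called a \textit{$\C$-subgroup}. A map $f:G\to H$ between finite groups is a \textit{$\C$-homomorphism} if it satisfies the following two conditions:
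\begin{itemize}
\item[(C1)] We have $f(x*y)=f(x)*f(y)$ for all $x,y\in G$.
\item[(C2)] The restriction of $f$ to every $\C$-subgroup of $G$ is a homomorphism.
\end{itemize}
Since $\C$ is closed under quotients, a composite of $\C$-homomorphisms is again one. A \textit{$\C$-isomorphism} is a bijection $f$ such that $f$ and $f^{-1}$ are $\C$-homomorphisms; thus being $\C$-isomorphic is an equivalence relation. For the family of cyclic groups, (C2) says that $f(x^m)=f(x)^m$ for all $x$ and $m$, and a $\C$-isomorphism is an isomorphism of power quandles. For the family of abelian groups, (C2) says that $f(xy)=f(x)f(y)$ whenever $xy=yx$, and a $\C$-isomorphism is an isomorphism of almost groups.
\par Let $1\to W\to E\to G\to 1$ be a central extension of finite groups. A \textit{$\C$-section} is a set-theoretic section $s:G\to E$ which is a $\C$-homomorphism.

\begin{lem}\label{sec-lem}
If the extension has a $\C$-section, then $E$ is $\C$-isomorphic to $G\times W$.
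\end{lem}
\begin{proof}
Define a bijection $f:G\times W\to E$ by $f(g,a)=s(g)a$. It satisfies (C1) since $W$ is central, and hence so does $f^{-1}$. A $\C$-subgroup of $G\times W$ or of $E$ projects onto a $\C$-subgroup $B$ of $G$, and $f$ restricts to a group isomorphism from $B\times W$ onto the preimage of $B$ in $E$. Thus $f$ and $f^{-1}$ satisfy (C2).
\end{proof}

\noindent When $\C$ consists of the trivial groups, this argument appears in \cite[Proposition 2.2]{maa2}.
\par All our extensions come from bilinear maps. Let $V$ and $W$ be $\F_p$-vector spaces, and let $R$ be a finite $p$-group with an epimorphism $\rho:R\to V$. For a bilinear map $\beta:V\times V\to W$, let $R_\beta$ be the set $R\times W$ with the multiplication
$$(g,a)(h,b)=\bigl(gh,\;a+b+\beta(\rho(g),\rho(h))\bigr).$$
This is a central extension of $R$ by $W$, and its subgroup $\Ker\rho\times W$ is a direct product. We put
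$$\hat\beta(v,v')=\beta(v,v')-\beta(v',v).$$
The correspondence $\beta\mapsto\hat\beta$ is a linear surjection onto the space of alternating maps $V\times V\to W$. A direct calculation gives
\begin{align}
(g,a)*(h,b)&=\bigl(g*h,\;a+\hat\beta(\rho(g),\rho(h))\bigr),\label{conj-eq}\\
[(g,a),(h,b)]&=\bigl([g,h],\;\hat\beta(\rho(g),\rho(h))\bigr).\label{comm-eq}
\end{align}
\par We also regard $\beta$ as a linear map on $V\otimes V=V\otimes_{\F_p}V$. For a line $\ell=\F_pv$ in $V$, consider the subspace
$$D_\ell=\{\,t\,v\otimes v+v\otimes v'-v'\otimes v\mid t\in\F_p,\ v'\in V\,\}\subset V\otimes V,$$
which depends only on $\ell$ and has the same dimension as $V$. We say that $\beta$ is \textit{admissible} if it is injective on $D_\ell$ for every line $\ell$.
\par Finally, following Hall \cite{hal}, two groups $G$ and $H$ are \textit{isoclinic} if there are isomorphisms $G/Z(G)\cong H/Z(H)$ and $G'\cong H'$ compatible with the commutator maps. Isomorphic groups are isoclinic.
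%--------------------------------------------------------------------
\section{Central extensions with $\C$-sections}\label{main-sec}
Let $k$ be a finite field of characteristic $p$, let $M$ be a $k$-vector space, and let $T=\bigoplus_{i\geq0}T_i$ be the tensor algebra of $M=T_1$ over $k$. We write the product of $T$ by juxtaposition. Let $V\subset M$ be a non-zero $\F_p$-subspace which is \textit{scattered} in the sense of \cite{bl}, that is,
$$V\cap kv=\F_pv\quad\text{for all }v\in V.$$
Thus two elements of $V$ that are linearly independent over $\F_p$ remain so over $k$.
\par For $N\geq2$, let $R(V,N)$ be the set of the elements
$$g=1+g_1+g_2+\cdots+g_N\qquad(g_i\in T_i,\ g_1\in V)$$
of the algebra $T/\bigoplus_{i>N}T_i$. It is a finite $p$-group under multiplication, and $\rho(g)=g_1$ defines an epimorphism onto $V$. In degree two we have
\begin{equation}\label{deg2-eq}
(gh)_2=g_2+h_2+g_1h_1,\qquad (g*h)_2=g_2+g_1h_1-h_1g_1.
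\end{equation}

\begin{thm}\label{main-thm}
Let $\C$ be a family that omits some finite $p$-group. Then there is an integer $N\geq2$, depending only on $\C$ and $p$, with the following property. Let $k$, $M$, and $V$ be as above, and put $R=R(V,N)$. For every $\F_p$-vector space $W$ and every $\F_p$-bilinear map $\beta:V\times V\to W$, there exists a map $\varphi:R\to W$ such that
\begin{align}
\varphi(g*h)&=\varphi(g)+\hat\beta(g_1,h_1)&&\text{for all }g,h\in R,\label{phi1-eq}\\
\varphi(gh)&=\varphi(g)+\varphi(h)+\beta(g_1,h_1)&&\text{whenever }\langle g,h\rangle\in\C.\label{phi2-eq}
\end{align}
Consequently, $g\mapsto(g,\varphi(g))$ is a $\C$-section of $R_\beta\to R$, and $R_\beta$ is $\C$-isomorphic to $R\times W$.
\end{thm}

\subsection{Proof of Theorem \ref{main-thm}}
We begin with the choice of $N$. Let $P$ be a finite $p$-group not in $\C$, and let $F$ be the free group of rank two. For large $e$, the kernel of an epimorphism $F\to\Z/p^e$, which is free of rank $p^e+1$, admits an epimorphism onto $P$. The intersection of the $F$-conjugates of the kernel of this second epimorphism has $p$-power index in $F$. The corresponding quotient $Q=\langle x,y\rangle$ of $F$ is a finite $p$-group having $P$ as a quotient of a subgroup, and hence $Q\notin\C$. The augmentation ideal $I$ of $\F_p[Q]$ is nilpotent. We take $m\geq1$ with $I^{m+1}=0$ and set
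$$N=2m.$$
\par Let us call a pair $(u,u')$ of homogeneous elements of $T$ \textit{free} if the non-commutative monomials in $u$ and $u'$ are linearly independent over $k$. The next lemma is a special case of the known fact that two non-commuting elements of a free algebra generate a free subalgebra (see \cite{coh}); we include the short proof.

\begin{lem}\label{free-lem}
The pair $(u,u')$ is free in each of the following cases:
\begin{itemize}
\item[(a)] $u$ and $u'$ are $k$-linearly independent elements of $T_i$ for some $i\geq1$;
\item[(b)] $0\neq u\in T_1$ and $u'\in T_2\setminus ku^2$.
\end{itemize}
\end{lem}
\begin{proof}
In case (a), the monomials of length $r$ form a part of a basis of $T_i^{\otimes r}=T_{ir}$. In case (b), extend $u$ to an ordered basis of $M$ with smallest element $u$, and order the words of each length lexicographically. The largest word of a product of non-zero homogeneous elements is the product of their largest words. The largest word $\omega$ of $u'$ is not $uu$, so its first or its last letter differs from $u$. A concatenation of copies of $u$ and $\omega$ can therefore be decoded uniquely, from the left or from the right. Hence distinct monomials in $u$ and $u'$ have distinct largest words, and they are linearly independent.
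\end{proof}

We now use the Magnus expansion \cite{mag} to pass from the algebra to the group.

\begin{lem}\label{mag-lem}
Let $g,h\in R\setminus\{1\}$, and let $g_i$ and $h_j$ be the lowest non-zero homogeneous components of $g-1$ and $h-1$. If $i,j\leq2$ and $(g_i,h_j)$ is free, then $\langle g,h\rangle\notin\C$.
\end{lem}
\begin{proof}
It suffices to show that $g\mapsto x$, $h\mapsto y$ defines a homomorphism $\langle g,h\rangle\to Q$, since such a homomorphism is surjective. Let $w\in F$ be a word with $w(g,h)=1$, and write
$$w(1+X,1+Y)=1+\Phi(X,Y)$$
in the ring $\F_p\langle\!\langle X,Y\rangle\!\rangle$ of non-commutative power series. Then $\Phi(g-1,h-1)=0$.
\par Suppose that $\Phi$ has a non-zero term of degree at most $m$. Give $X$ and $Y$ the weights $i$ and $j$, and let $\Phi_0$ be the non-zero part of $\Phi$ of the lowest weight $r$. Then $r\leq2m=N$, and the component of degree $r$ of $\Phi(g-1,h-1)$ is $\Phi_0(g_i,h_j)$. This is non-zero because $(g_i,h_j)$ is free, which is a contradiction.
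\par Thus all terms of $\Phi$ have degree greater than $m$. Since $I^{m+1}=0$, we obtain $w(x,y)=1+\Phi(x-1,y-1)=1$ in $\F_p[Q]$, as desired.
\end{proof}

\begin{lem}\label{sub-lem}
Every $\C$-subgroup $B$ of $R$ satisfies one of the following:
\begin{itemize}
\item[(B1)] There is $0\neq v\in V$ such that $g_1\in\F_pv$ for all $g\in B$, and $g_2\in kv^2$ for all $g\in B$ with $g_1=0$.
\item[(B2)] We have $g_1=0$ for all $g\in B$, and the elements $g_2$ with $g\in B$ lie in a single one-dimensional $k$-subspace of $T_2$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that some $h\in B$ has $v=h_1\neq0$, and let $g\in B$. If $g_1\notin\F_pv$, then $v$ and $g_1$ are independent over $k$, because $V$ is scattered. If $g_1=0$ and $g_2\notin kv^2$, then the pair $(v,g_2)$ is as in Lemma \ref{free-lem} (b). In both cases Lemmas \ref{free-lem} and \ref{mag-lem} give $\langle h,g\rangle\notin\C$, which is impossible. Hence (B1) holds.
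\par If there is no such $h$, the same two lemmas show that $g_2$ and $g'_2$ are dependent over $k$ for all $g,g'\in B$. This gives (B2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We first observe that the multiplication $\mu:V\otimes V\to T_2$ is admissible. Let $v\neq0$ and suppose that $tv^2+vv'-v'v=0$. If $v'\notin\F_pv$, then $v$ and $v'$ are independent over $k$, and so are $v^2$, $vv'$, and $v'v$; this is absurd. Hence $v'\in\F_pv$ and then $t=0$, so the corresponding element of $D_{\F_pv}$ is zero.
\par Therefore, for each line $\ell\subset V$, we can choose an $\F_p$-linear map $\lambda_\ell:T_2\to W$ with $\lambda_\ell\circ\mu=\beta$ on $D_\ell$. In other words,
\begin{equation}\label{lam-eq}
\lambda_\ell(vv'-v'v)=\hat\beta(v,v'),\qquad\lambda_\ell(vv'')=\beta(v,v'')
\end{equation}
for $v,v''\in\ell$ and $v'\in V$. We define
$$\varphi(g)=\begin{cases}
\lambda_{\F_pg_1}(g_2)&\text{if }g_1\neq0,\\
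\lambda_{\F_pv}(g_2)&\text{if }g_1=0\text{ and }g_2\in kv^2\text{ for some }0\neq v\in V,\\
0&\text{otherwise.}
\end{cases}$$
The second case is unambiguous. Indeed, the value is $0$ if $g_2=0$, and a non-zero element of $kv^2$ determines $kv$ and hence $\F_pv=V\cap kv$.
\par Let us check (\ref{phi1-eq}). We have $(g*h)_1=g_1$. If $g_1\neq0$, the equation follows from (\ref{deg2-eq}) and (\ref{lam-eq}). If $g_1=0$, then $(g*h)_2=g_2$, and both sides are equal to $\varphi(g)$.
\par To check (\ref{phi2-eq}), apply Lemma \ref{sub-lem} to $B=\langle g,h\rangle$. In case (B1), the single formula $\varphi(b)=\lambda_{\F_pv}(b_2)$ holds for all $b\in B$, and the equation again follows from (\ref{deg2-eq}) and (\ref{lam-eq}). In case (B2), let $L\subset T_2$ be a one-dimensional $k$-subspace containing every $b_2$ with $b\in B$. The map $b\mapsto b_2$ is a homomorphism $B\to L$. If $L=kv^2$ for some $v\in V$, then $\varphi(b)=\lambda_{\F_pv}(b_2)$ on $B$; otherwise $\varphi$ vanishes on $B$. In either case $\varphi|_B$ is a homomorphism, which is (\ref{phi2-eq}) since $g_1=h_1=0$.
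\par By (\ref{conj-eq}) and the definition of $R_\beta$, the equations (\ref{phi1-eq}) and (\ref{phi2-eq}) are the conditions (C1) and (C2) for $g\mapsto(g,\varphi(g))$. The last assertion follows from Lemma \ref{sec-lem}.
\end{proof}

\begin{rem}
If $k=\F_p$, then $\mu$ is injective. One map $\lambda$ then serves for all lines, and every $R_\beta$ splits. In the applications we let $d=[k:\F_p]$ grow. The dimension of $V\otimes V$ is then quadratic in $d$, whereas $\log_p|R|$ is only linear in $d$. This is why most of the extensions do not split.
\end{rem}

\subsection{Preparation for applications}
To distinguish the groups $R_\beta$, we count them in the manner of Higman \cite{hig}. In the following lemma, $\rho:R\to V$ and $W$ are as in Section \ref{pre-sec}.

\begin{lem}\label{count-lem}
Put $|R||W|=p^n$. Let $\mathcal{B}$ be a set of bilinear maps $\beta:V\times V\to W$ such that the maps $\hat\beta$ are pairwise distinct and $Z(R_\beta)\subset\Ker\rho\times W$ for each $\beta\in\mathcal{B}$. Then the groups $R_\beta$ with $\beta\in\mathcal{B}$ represent at least $p^{-n^2}|\mathcal{B}|$ isoclinism classes.
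\end{lem}
\begin{proof}
For $\beta\in\mathcal{B}$, the map $\rho$ induces an epimorphism $R_\beta/Z(R_\beta)\to V$. Since $(R_\beta)'$ lies in the direct product $\Ker\rho\times W$, the second coordinate defines a homomorphism $(R_\beta)'\to W$.
\par Fix one of the groups and call it $E$. If $R_\beta$ is isoclinic to $E$, we transport these two maps to an epimorphism $\xi:E/Z(E)\to V$ and a homomorphism $\eta:E'\to W$. By (\ref{comm-eq}), they satisfy
$$\hat\beta(\xi(x),\xi(y))=\eta([x,y])\qquad(x,y\in E).$$
Hence the pair $(\xi,\eta)$ determines $\hat\beta$, and so it determines $\beta\in\mathcal{B}$. Each of $E/Z(E)$ and $E'$ is generated by at most $n$ elements. There are therefore at most $|V|^n|W|^n\leq p^{n^2}$ such pairs.
\end{proof}
%--------------------------------------------------------------------
\section{Applications}\label{ap-sec}
We treat power quandles in Section \ref{pq-sec}, arbitrary families in Section \ref{fam-sec}, and perfect groups in Section \ref{perf-sec}. Section \ref{gen-sec} deals with presentations by conjugation and power relations.
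%--------------------------------------------------------------------
\subsection{Power quandles of groups of class two}\label{pq-sec}
Take $R=V$ and $\rho={\rm id}_V$ in Section \ref{pre-sec}. The resulting group $V_\beta$ has class at most two, and its powers are given by
\begin{equation}\label{pow-eq}
(v,a)^m=\Bigl(mv,\;ma+\tbinom{m}{2}\beta(v,v)\Bigr).
\end{equation}
As in the proof of Theorem \ref{main-thm}, we compare two such groups one line at a time.

\begin{lem}\label{adm-lem}
If $\beta,\gamma:V\times V\to W$ are admissible, then $V_\beta$ and $V_\gamma$ have isomorphic power quandles.
\end{lem}
\begin{proof}
For each line $\ell\subset V$, both maps are injective on $D_\ell$, so there is a linear automorphism $A_\ell$ of $W$ with $A_\ell\circ\beta=\gamma$ on $D_\ell$.
\par We also need a permutation $A_0$ of $W$. If $p$ is odd, let $A_0$ be the identity. Suppose that $p=2$. For $v\neq v'$ and $u=v+v'$, the tensor
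$$v\otimes v+v'\otimes v'=u\otimes u+u\otimes v'+v'\otimes u$$
is a non-zero element of $D_{\F_2u}$. Hence the maps $v\mapsto\beta(v,v)$ and $v\mapsto\gamma(v,v)$ are injective. We choose a permutation $A_0$, not necessarily linear, with $A_0(\beta(v,v))=\gamma(v,v)$ for all $v\in V$. In particular $A_0(0)=0$. Thus $A_0$ commutes with multiplication by integers, for every $p$.
\par Define a bijection $f:V_\beta\to V_\gamma$ by $f(0,a)=(0,A_0(a))$ and $f(v,a)=(v,A_{\F_pv}(a))$ for $v\neq0$. It preserves conjugation by (\ref{conj-eq}), and it preserves the powers of the elements $(0,a)$. Let $v\neq0$. If $p\nmid m$, then $mv$ spans the same line as $v$, and (\ref{pow-eq}) gives $f((v,a)^m)=f(v,a)^m$. If $p\mid m$, the required equation is
$$A_0\Bigl(\tbinom{m}{2}\beta(v,v)\Bigr)=\tbinom{m}{2}\gamma(v,v).$$
For odd $p$ both sides vanish, and for $p=2$ it holds by the choice of $A_0$.
\end{proof}

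\begin{thm}[Theorem \ref{pq-thm0}]\label{pq-thm}
{\rm(i)} Let $V=\F_8$ and $W=\F_8\oplus\F_2$, and put
$$\beta_\epsilon(v,v')=\bigl(vv'^{\,2},\ \epsilon\Tr(v)\Tr(v')\bigr)\qquad(\epsilon=0,1),$$
where $\Tr:\F_8\to\F_2$ is the trace. Then $V_{\beta_0}$ and $V_{\beta_1}$ are non-isomorphic groups of order $128$ with isomorphic power quandles.
\par{\rm(ii)} Let $n\geq7$ and $d=\lfloor(n-1)/3\rfloor$. There exist at least
$$\tfrac12\,p^{(n-d)d(d-1)/2-n^2}=p^{\,n^3/27-O(n^2)}$$
pairwise non-isoclinic groups of order $p^n$ and class two whose power quandles are all isomorphic.
\end{thm}
\begin{proof}
(i) Let $v\neq0$ and $v'=zv$ with $z\in\F_8$. The first coordinate of the image of $t\,v\otimes v+v\otimes v'-v'\otimes v$ under $\beta_\epsilon$ is $v^3(z^2+z+t)$. Since $z^2+z+1$ has no root in $\F_8$, this vanishes only if $t=0$ and $z\in\F_2$, in which case the tensor is zero. Thus both maps are admissible, and Lemma \ref{adm-lem} applies.
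\par The squares in $V_{\beta_\epsilon}$ are the elements $(v^3,\epsilon\Tr(v))$ of $W$. For $\epsilon=0$ they generate $\F_8\oplus0$. For $\epsilon=1$, the subgroup they generate contains $(1,1)$. It also contains all commutators $(v^3(z^2+z),0)$, and these fill $\F_8\oplus0$. Hence the squares generate subgroups of orders $8$ and $16$, respectively, and the groups are not isomorphic.
\par(ii) Take $V=\F_p^d$ and $W=\F_p^{n-d}$; note that $d\geq2$ and $n-d\geq2d+1$. The subspaces $D_\ell$ together contain fewer than $p^{2d}$ non-zero tensors, and a uniformly random $\beta$ kills a given non-zero tensor with probability $p^{-(n-d)}$. Hence at least half of all bilinear maps are admissible. Since the fibers of $\beta\mapsto\hat\beta$ have equal size, we can choose a set $\mathcal{B}$ of at least $\frac12p^{(n-d)d(d-1)/2}$ admissible maps with pairwise distinct $\hat\beta$.
\par For an admissible $\beta$, we have $\hat\beta(v,v')\neq0$ whenever $v$ and $v'$ are independent. Thus $V_\beta$ has class two and center $W$. The assertion now follows from Lemmas \ref{count-lem} and \ref{adm-lem}.
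\end{proof}

\begin{rem}
The group $V_{\beta_0}$ is the product of $\Z/2$ and a Suzuki $2$-group of order $64$. Groups of class two whose commutator relations are not generated by commuting pairs go back to Saltman \cite{sal} and Bogomolov \cite{bog}. The point of Lemma \ref{adm-lem} is that the power maps can be matched along with the conjugation.
\par Two elements $x$ and $y$ commute if and only if $x*y=x$. Hence the groups in Theorem \ref{pq-thm} (ii) have isomorphic commuting graphs, as claimed in the introduction.
\end{rem}
%--------------------------------------------------------------------
\subsection{Arbitrary families}\label{fam-sec}
The positive half of Theorem \ref{fam-thm0} rests on the stable element theorem \cite[Theorem III.10.3]{bro}. It states that, for a finite group $G$, a Sylow $p$-subgroup $G_p$, a $G$-module $A$, and $i>0$, restriction maps the $p$-primary part of $H^i(G,A)$ isomorphically onto the group of stable elements of $H^i(G_p,A)$. For $i=1$ and trivial action, the stable elements are the homomorphisms $G_p\to A$ that take equal values on elements conjugate in $G$.

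\begin{lem}\label{syl-lem}
Let $f:G\to H$ be a conjugation-preserving map between finite groups which is a homomorphism on every Sylow subgroup of $G$. Then there is a homomorphism $G\to H$ that agrees with $f$ on all elements of prime-power order.
\end{lem}
\begin{proof}
Let $Y\subset G$ be the set of the elements of prime-power order, including $1$. Let $E\subset G\times H$ be the subgroup generated by the elements $s(y)=(y,f(y))$ with $y\in Y$. The first projection $\pi:E\to G$ is surjective, and we have
$$s(y)*e=s(y*\pi(e))\qquad(y\in Y,\ e\in E),$$
since this holds when $e$ is a generator. Hence $A=\Ker\pi$ is central in $E$. The extension splits over every Sylow subgroup of $G$, so its class in $H^2(G,A)$ is zero. Thus there is a homomorphism $r:E\to A$ which is the identity on $A$.
\par The map $r\circ s:Y\to A$ is constant on conjugacy classes and is a homomorphism on each Sylow subgroup. By the stable element theorem, for each prime $p$ dividing $|G|$ there is an element $\chi_p\in\Hom(G,A)$ of $p$-power order that agrees with $r\circ s$ on the $p$-elements. It is trivial on the elements of order prime to $p$. Hence $\chi=\prod_p\chi_p$ agrees with $r\circ s$ on $Y$.
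\par It follows that $r=\chi\circ\pi$, as both sides agree on the generators of $E$. Restricting to $A$, we find $A=1$. Therefore $E$ is the graph of the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fam-thm0}]
(i) Apply Lemma \ref{syl-lem} to a $\C$-isomorphism $f:G\to H$. Since $f$ is injective and $f(1)=1$, the kernel of the resulting homomorphism contains no element of prime order. As $|G|=|H|$, this homomorphism is an isomorphism.
\par(ii) Let $N$ be as in Theorem \ref{main-thm}, and put $C=2^{N+1}-3$. For $n\geq4C$, put $d=\lfloor n/(2C)\rfloor\geq2$ and
$$k=\F_{p^d},\qquad M=k^2,\qquad V=\{(t,t^p)\mid t\in k\}.$$
The subspace $V$ is scattered: if $t\neq0$ and $z(t,t^p)\in V$ with $z\in k$, then $z^p=z$. The group $R=R(V,N)$ satisfies
$$\log_p|R|=d\,(1+2^2+2^3+\cdots+2^N)=Cd.$$
Let $W$ have dimension $n-Cd\geq n/2$. By Theorem \ref{main-thm}, all the groups $R_\beta$ are $\C$-isomorphic to $R\times W$, which has order $p^n$.
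\par If $g\in R$ has $g_1\neq0$, we can take $h\in R$ with $h_1\notin\F_pg_1$. Then $g_1h_1\neq h_1g_1$, and $g*h\neq g$ by (\ref{deg2-eq}). Thus $Z(R_\beta)\subset\Ker\rho\times W$ for every $\beta$. Choose one $\beta$ for each alternating map $\hat\beta:V\times V\to W$. By Lemma \ref{count-lem}, we obtain at least
$$p^{(n-Cd)d(d-1)/2-n^2}$$
isoclinism classes. For any fixed $c$ with $0<c<1/(16C^2)$, this exceeds $p^{cn^3}$ when $n$ is large.
\end{proof}
%--------------------------------------------------------------------
\subsection{Perfect groups}\label{perf-sec}
The construction of Section \ref{main-sec} is compatible with coprime actions. Let $\C$, $N$, $R=R(V,N)$, and $\beta$ be as in Theorem \ref{main-thm}. Suppose that a finite group $S$ of order prime to $p$ acts $k$-linearly on $M$, preserves $V$, and leaves $\beta$ invariant. Then $S$ acts on $R$, and it acts on $R_\beta$ through the first coordinate.

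\begin{lem}\label{cop-lem}
The central extension $R_\beta\rtimes S\to R\rtimes S$ has a $\C$-section.
\end{lem}
\begin{proof}
The maps $\varphi$ satisfying (\ref{phi1-eq}) and (\ref{phi2-eq}) form a non-empty affine space over $\F_p$, on which $S$ acts. By averaging, we may take $\varphi$ to be $S$-invariant. The $\C$-section $s(g)=(g,\varphi(g))$ over $R$ is then equivariant for the conjugation by $R\rtimes S$.
\par Write $x\in R\rtimes S$ as the product of its $p$-part $x_p\in R$ and its $p'$-part $x_{p'}$. The element $x_{p'}$ has a unique lift $\tilde x_{p'}$ of order prime to $p$. We extend $s$ by $s(x)=s(x_p)\tilde x_{p'}$. This section is equivariant for conjugation, so it satisfies (C1).
\par Let $B$ be a $\C$-subgroup of $R\rtimes S$. By the Schur--Zassenhaus theorem, $B=(B\cap R)\rtimes B_0$ for a subgroup $B_0$ of order prime to $p$, and the extension splits over $B_0$. Since $s|_{B\cap R}$ is an equivariant homomorphism, it combines with this splitting to give a homomorphic section $\sigma$ over $B$. For $x\in B$, we have
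$$\sigma(x)=\sigma(x_p)\sigma(x_{p'})=s(x_p)\tilde x_{p'}=s(x).$$
Hence $s$ satisfies (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{perf-thm0}]
Let $S$ be a non-abelian finite simple group of order prime to $p$. We can take ${\rm Sz}(8)$ for $p=3$, ${\rm PSL}_2(\F_7)$ for $p=5$, and $A_5$ for $p\geq7$. Let $U$ be the augmentation ideal of $\F_p[S]$. Then $[U,S]=U$, since $S$ is perfect. The standard inner product of $\F_p[S]$ restricts to a non-zero $S$-invariant symmetric form $\theta$ on $U$.
\par Let $k=\F_{p^d}$, and let $\tau$ be the map $u\otimes t\mapsto u\otimes t^p$ on $U_k=U\otimes_{\F_p}k$. We put
$$M=U_k\oplus U_k,\qquad V=\{(u,\tau(u))\mid u\in U_k\},\qquad W=\F_p.$$
As before, $V$ is scattered, and it is $S$-invariant and isomorphic to $U\otimes_{\F_p}k$. For any $\F_p$-bilinear form $\gamma$ on $k$, the form $\beta=\theta\otimes\gamma$ on $V$ is $S$-invariant, and $\hat\beta=\theta\otimes\hat\gamma$. In this way we obtain $p^{d(d-1)/2}$ distinct forms $\hat\beta$.
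\par Put $R=R(V,N)$, and let $G$ be the normal closure of $S$ in $R\rtimes S$. The group $G$ is perfect, being generated by perfect subgroups. It contains $[R,S]$, so $\rho(G\cap R)=V$. Let $G_\beta$ be the preimage of $G$ in $R_\beta\rtimes S$. By Lemmas \ref{cop-lem} and \ref{sec-lem}, $G_\beta$ is $\C$-isomorphic to $G\times\Z/p$. It remains to find $\beta$ for which $G_\beta$ is perfect.
\par Suppose that $G_\beta$ is not perfect. Since $G$ is perfect and $|W|=p$, we have $G_\beta=(G_\beta)'\times W$. Let $r:G_\beta\to W$ be the projection. It kills commutators, so (\ref{comm-eq}) gives
$$\hat\beta(g_1,h_1)=-r([g,h],0)\qquad(g,h\in G\cap R).$$
Thus $\hat\beta$ is determined by the homomorphism $u\mapsto r(u,0)$ from $G\cap\Ker\rho$ to $\F_p$, and there are at most $|R|$ such homomorphisms. Now $\log_p|R|$ is a constant multiple of $d$. For large $d$ we therefore have $p^{d(d-1)/2}>|R|$, and some $G_\beta$ is perfect.
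\end{proof}
%--------------------------------------------------------------------
\subsection{Presentations by conjugation and powers}\label{gen-sec}
Szymik and Vik \cite[Section 5]{sv} call a group $G$ \textit{pq-generated} if it is isomorphic to ${\rm Gr}(P)$ for an abstract power quandle $P$, where ${\rm Gr}$ is left adjoint to the forgetful functor from groups to power quandles. We only need the following consequence of the adjunction. The image $X$ of $P$ in $G$ is a generating set closed under $*$ and powers, and every map from $X$ to a group that preserves these operations extends to a homomorphism on $G$.
\par They ask whether every finite group is pq-generated, and they prove that finite pq-generated groups with isomorphic power quandles are isomorphic \cite[Theorem 5.5]{sv}. Hence at most one group in each collection given by Theorem \ref{pq-thm} (ii) is pq-generated. Lifting $X$ to a central extension also gives much smaller counterexamples.

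\begin{prop}\label{gen-prop}
Let $G$ be a finite group such that $G/G'$ has odd order and $H_2(G,\Z)$ has even order. Then $G$ is not pq-generated. In particular, the alternating group $A_n$ is not pq-generated for any $n\geq4$.
\end{prop}
\begin{proof}
Suppose that $G$ is pq-generated, and let $X$ be as above. Let $2^e$ be the largest power of $2$ dividing the order of an element of $X$. Assume that $e\geq1$, and define $\chi:X\to\Z/2$ by letting $\chi(x)=1$ exactly when $2^e$ divides the order of $x$. Then $\chi(x*y)=\chi(x)$ and $\chi(x^m)=m\chi(x)$. Hence $\chi$ extends to an epimorphism $G\to\Z/2$, contrary to the assumption on $G/G'$. Thus every element of $X$ has odd order.
\par By the universal coefficient theorem, $G$ has a non-split central extension $E$ by $\Z/2$. Each $x\in X$ has a unique lift of odd order in $E$, and the resulting map $X\to E$ preserves $*$ and powers. It extends to a homomorphism $G\to E$, which splits the extension because $X$ generates $G$. This is a contradiction.
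\par For $n\geq4$, the abelianization of $A_n$ has order $1$ or $3$, and its Schur multiplier has order $2$ or $6$. This gives the last assertion.
\end{proof}
%--------------------------------------------------------------------
\end{document}
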